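\documentclass[11pt]{article}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inv}{\mathrm{inv}}

\begin{document}

\title{Random Transvections on Double Cosets\\ \small{A Proof by Linear Algebra}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
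The Bruhat cell of a product of random transvections in $GL_n(q)$ is a Markov chain on $S_n$ which converges to the Mallows measure. Diaconis, Ram and Simper found its rate of convergence from the identity, from the reversal and from a typical start, using the representations of the Iwahori--Hecke algebra. We give a short proof of their theorem which needs only linear algebra and counting. Functions of a flag are sorted by degree, and multiplying by a transvection is compared with adding a matrix of rank one. The proof gives sharper constants and removes the restriction on $q$. It also shows that their statement for the identity needs a term of order $\log n$, which is present in the body of their paper but missing from its introduction.
\end{abstract}

\tableofcontents

\section{Introduction} \label{sec: intro}

This paper gives an elementary proof of the mixing theorem of Diaconis, Ram and Simper \cite[Theorem 1.4]{DRS}. Their chain multiplies matrices. The proof compares it with a much easier chain which adds them.

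\begin{example}[The Additive Walk] \label{ex: additive}
From an $n\times j$ matrix $X$ over $\FF_q$, move to $X+vb$, where the column $v$ and the row $b$ are independent and uniform. Let $\psi$ be a non-trivial additive character of $\FF_q$ and $Y$ a $j\times n$ matrix. Then $X\mapsto\psi(\mathrm{tr}(YX))$ is an eigenfunction, with eigenvalue
\[
\EE\,\psi(bYv)=\PP(Yv=0)=q^{-\mathrm{rank}(Y)}.
\]
This is classical; see Delsarte \cite{delsarte}. We will see that nearly the same numbers control the next chain.
\end{example}

\begin{example}[Transvections and Bruhat Cells] \label{ex: gln}
Let $G=GL_n(q)$, with $\cB$ its upper triangular subgroup. Each element of $G$ lies in $\cB\omega\cB$ for exactly one $\omega\in S_n$. A \emph{transvection} is a matrix $I+va$, where $v$ is a non-zero column, $a$ is a non-zero row and $av=0$. Multiply repeatedly by independent uniform transvections, and record only $\omega$. The result is a Markov chain $P(x,y)$ on $S_n$. Writing $\pi_q$ for its stationary distribution, the distance to be estimated is
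\[
\chi^2_x(\ell)=\sum_{y\in S_n}\frac{(P^\ell(x,y)-\pi_q(y))^2}{\pi_q(y)}.
\]
The starting states of interest are a sample from $\pi_q$, the identity $\id$, and the reversal $\omega_0$.
\end{example}

Put $[r]=(q^r-1)/(q-1)$ and $[n]!=[1][2]\cdots[n]$, and let $\inv(\omega)$ count the inversions of $\omega$.

\begin{theorem} \label{thm: main}
Let $n\ge2$ and let $q$ be any prime power. The process of Example \ref{ex: gln} is a Markov chain, reversible for the Mallows measure $\pi_q(\omega)=q^{\inv(\omega)}/[n]!$. For $\ell\ge1$, set
\[
\beta=\frac{q^{n-2}-1}{q^{n-1}-1},\qquad z=\min\{1,\,e^{2/n}/q\}^{2\ell}.
\]
\begin{enumerate}[(a)]
\item (Typical Start)
\[
(n-1)^2\beta^{2\ell}\ \le\ \sum_{x}\pi_q(x)\chi_x^2(\ell)\ \le\ e^{n^2z}-1.
\]
\item (Starting from $\id$)
\[
(n-1)\,q\,[n-1]\,\beta^{2\ell}\ \le\ \chi_{\id}^2(\ell)\ \le\ e^{n[n]z}-1.
\]
\item (Starting from $\omega_0$)
\[
(n-1)\,q^{1-n}[n-1]\,\beta^{2\ell}\ \le\ \chi_{\omega_0}^2(\ell)\ \le\ e^{2nz}-1.
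\]
\end{enumerate}
\end{theorem}

Let $\delta=\log q-2/n$, which is positive unless $n=q=2$. Since $z\le e^{-2\delta\ell}$ and $[n]\le q^n$, the upper bounds can be read as follows.

\begin{corollary} \label{cor: times}
Suppose $\delta>0$ and $c>0$.
\begin{enumerate}[(a)]
\item If $\ell\ge(\log n+c)/\delta$, then $\sum_x\pi_q(x)\chi^2_x(\ell)\le e^{e^{-2c}}-1$.
\item If $\ell\ge(\frac n2\log q+\frac12\log n+c)/\delta$, then $\chi^2_{\id}(\ell)\le e^{e^{-2c}}-1$.
\item If $\ell\ge(\frac12\log n+c)/\delta$, then $\chi^2_{\omega_0}(\ell)\le e^{2e^{-2c}}-1$.
\end{enumerate}
\end{corollary}

\begin{remark}
Theorem 1.4 of \cite{DRS} has $\log q-6/n$ in place of $\delta$, an unspecified constant in (c), and lower bounds which decay like $q^{-4\ell}$. As printed, it needs two repairs. Its part (b) has no $\log n$ term and is false without one; the version proved there, Theorem 4.4, includes $\log n$ where we have $\frac12\log n$. Also, its lower bounds fail for $n=2$, and the one for $\omega_0$ fails for $(n,\ell)=(3,1)$. Section \ref{sec: compare} gives the counterexamples and derives all the rest of that theorem from Theorem \ref{thm: main}.
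\end{remark}

The proof in \cite{DRS} expands the sum of all transvections in the Hecke algebra and rewrites it in Jucys--Murphy elements. Seminormal representations then give an eigenvalue for each partition of $n$. Formulas of Diaconis and Ram \cite{DR} turn the three distances into sums over partitions, and these are estimated using hook formulas, generic degrees, majorization and the Hardy--Ramanujan bound. Arfaee and Wong \cite{AW} recently sharpened this method. They prove chi-square cutoff from the identity at time $\frac12(n+\log_qn)$ for several Hecke algebra shuffles, one of which differs from the present chain only in the weight given to the identity. Their proof also rests on seminormal representations and generic degrees.

None of these tools is used here. We split functions on flags into levels $j=0,\dots,n-1$. One averaging identity shows that the eigenvalues on level $j$ are at most $(e^{2/n}/q)^j$ in absolute value. Counting monomials then gives the upper bounds in (a) and (b). The upper bound in (c) comes from the chance that the additive walk has no vanishing leading minor, which is an exact $n$th power. All three lower bounds come from level one. The price is that we bound the eigenvalues, whereas \cite{DRS} lists them.

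Several of the ideas have earlier sources. The levels are an elementary version, for flags, of the tensor rank of Gurevich and Howe \cite{GH} and the character level of Guralnick, Larsen and Tiep \cite{GLT}, who also study level $j$ through $n\times j$ matrices. Character ratios at a transvection were estimated by Hildebrand \cite{hildebrand}, and their relation to $q^{-j}$ is a theme of \cite{GH}. Extending a function by zero from the group to all matrices, and showing that it keeps a definite part of its weight in low degree, is an idea of Evra, Kindler and Lifshitz \cite{EKL}; it is used in Section \ref{sec: reversal}. No result of these papers is assumed.

\paragraph{Outline}
Section \ref{sec: background} sets up the chain. Section \ref{sec: levels} defines the levels and bounds their eigenvalues and dimensions. Theorem \ref{thm: main} is proved in Section \ref{sec: mixing}. Section \ref{sec: hecke}, which the proof does not use, gives a quick derivation of the Hecke algebra formula \cite[Theorem 1.5]{DRS}.

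\paragraph{Notation}
The standard basis of $\FF_q^n$ is $e_1,\dots,e_n$. A \emph{line} is a subspace of dimension one, so a space of dimension $r$ contains $[r]$ lines. Note that $[r]/r$, the average of $1,q,\dots,q^{r-1}$, increases with $r$. Functions are real valued unless characters are mentioned, and inner products on flags, lines and matrices use the uniform probability.

\section{Background} \label{sec: background}

This section collects standard material. Section \ref{sec: MC} explains why the process is Markov, Section \ref{sec: flags} passes to flags, and Section \ref{sec: transvections} writes one step of the walk in terms of projections.

\subsection{Markov Chains on Double Cosets} \label{sec: MC}

The following is from \cite[Theorem 1.2]{DRS}. Britnell and Wildon \cite{BW} give a necessary and sufficient condition for a walk to lump in this way.

\begin{proposition} \label{prop: lump}
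Let $H,K$ be subgroups of a finite group $G$, and let $Q$ be a conjugation invariant probability on $G$. The double coset of the walk driven by $Q$ is a Markov chain, with $P(x,y)=Q(HyKx^{-1})$ and stationary distribution $\pi(x)=|HxK|/|G|$. It is reversible if $Q(g)=Q(g^{-1})$ for all $g$.
\end{proposition}

\begin{proof}
The operator $Pf(x)=\sum_gQ(g)f(gx)$ commutes with left and right translations. So it preserves the functions constant on double cosets, which form $L^2(\pi)$. Taking $f$ to be the indicator of $HyK$ shows that $Q(HyKx^{-1})$ depends only on $HxK$, and this gives the Markov property. The operator preserves means, and it is self-adjoint when $Q$ is symmetric.
\end{proof}

\begin{remark}
The remaining parts of \cite[Theorem 1.2]{DRS} are not needed below, but they follow at once. By Schur's lemma, $P$ acts on the matrix coefficients $V_\lambda^*\otimes V_\lambda$ of an irreducible representation by the scalar $\beta_\lambda=\sum_gQ(g)\chi_\lambda(g)/\chi_\lambda(1)$. These spaces are orthogonal and span $L^2(G)$, and their $H\times K$ invariants have dimension $m_\lambda=\dim V_\lambda^H\cdot\dim V_\lambda^K$. The average $\sum_x\pi(x)\chi^2_x(\ell)$ is the squared Hilbert--Schmidt norm of $P^\ell$ on the mean zero functions in $L^2(\pi)$, so it equals $\sum_{\lambda\ne1}m_\lambda|\beta_\lambda|^{2\ell}$. Finally, $4\|P_x^\ell-\pi\|_{TV}^2\le\chi_x^2(\ell)$ by Cauchy--Schwarz.
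\end{remark}

\subsection{Flags and Gaussian Elimination} \label{sec: flags}

From now on $G=GL_n(q)$. Let $\cF$ be the set of flags $F=(F_1\subset\dots\subset F_n)$ in $\FF_q^n$, with $\dim F_k=k$. There are $[n]!$ of them. The group $G$ acts transitively on $\cF$, and $\cB$ is the stabilizer of the flag $E$ with $E_k=\langle e_1,\dots,e_k\rangle$. We use two textbook consequences of Gaussian elimination.
\begin{itemize}
\item (Bruhat decomposition) Each $\cB$-orbit in $\cF$ contains exactly one flag $\omega E$ with $\omega\in S_n$, and this orbit has $q^{\inv(\omega)}$ elements.
\item (LU factorization) A square matrix lies in $(\omega_0\cB\omega_0)\cB$ if and only if all its leading principal minors are non-zero.
\end{itemize}
The set of transvections is closed under conjugation and inversion, so Proposition \ref{prop: lump} gives the first assertion of Theorem \ref{thm: main}. We identify $L^2(\pi_q)$ with the $\cB$-invariant functions in $L^2(\cF)$, writing $f(x)$ for $f(xE)$.

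\subsection{Transvections} \label{sec: transvections}

For a line $L=\langle v\rangle$, let $U_L=\{I+va: av=0\}$. This is a group of order $q^{n-1}$ which fixes $v$, and every transvection lies in exactly one $U_L$.

On any finite set with a $G$-action, let $Pf(x)$ be the average of $f(gx)$ over transvections $g$, and let $\Pi_Lf(x)$ be its average over $g\in U_L$. Each $\Pi_L$ is an orthogonal projection, and
\begin{equation} \label{eqn: Delta}
\Delta:=\sum_L\Pi_L=[n]\left(q^{1-n}I+(1-q^{1-n})P\right).
\end{equation}

\section{The Walk on Flags} \label{sec: levels}

Section \ref{sec: degree} defines the levels and turns a function of level $j$ into an eigenfunction of the additive walk. Section \ref{sec: evs} uses this to bound eigenvalues, and then counts dimensions.

\subsection{Levels} \label{sec: degree}

\begin{definition}
Let $k=(k_1,\dots,k_j)$ with $1\le k_1\le\dots\le k_j\le n-1$, and let $X$ be an $n\times j$ matrix with columns $x_1,\dots,x_j$. The corresponding \emph{monomial} is the function
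\[
u_{k,X}(F)=\prod_{i=1}^j\one(x_i\in F_{k_i}),\qquad F\in\cF.
\]
Let $\cP_j$ be the span of the monomials with at most $j$ factors, with $\cP_{-1}=0$. \emph{Level $j$} is the space $W_j=\cP_j\cap\cP_{j-1}^\perp$, and $W_j^\cB$ is its subspace of $\cB$-invariant functions.
\end{definition}

The indicator of a single flag is a monomial with $k=(1,\dots,n-1)$. Hence
\[
L^2(\cF)=W_0\oplus W_1\oplus\dots\oplus W_{n-1},
\]
where $W_0$ consists of the constants. Since $u_{k,gX}(gF)=u_{k,X}(F)$, every level is preserved by $G$, and therefore by $P$.

\begin{lemma} \label{lem: transfer}
Let $0\ne f\in W_j$. Choose $k$ so that the function $\phi(X)=\langle f,u_{k,X}\rangle$ on $n\times j$ matrices is not identically zero. Then:
\begin{enumerate}[(i)]
\item $\phi(XC)=\phi(X)$ for every invertible upper triangular $C$.
\item $\phi(X)=0$ if $X$ has rank less than $j$.
\item $\EE\,\phi(X+vb)=q^{-j}\phi(X)$, for $v$ and $b$ as in Example \ref{ex: additive}.
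\item If $\sum_gc_gf(gF)=\mu f(F)$ for all $F$, then $\sum_gc_g\phi(gX)=\mu\phi(X)$ for all $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Such a $k$ exists, for otherwise $f$ would be orthogonal to $\cP_j$.

Because $k$ is weakly increasing, the first $i-1$ conditions in $u_{k,X}$ put $x_1,\dots,x_{i-1}$ in $F_{k_i}$. So the monomial is unchanged when $x_i$ is multiplied by a non-zero scalar or has earlier columns added to it. This gives (i). If $x_i$ is a combination of earlier columns, its factor can be dropped, so $u_{k,X}\in\cP_{j-1}$. This gives (ii).

For (iii), fix $b\ne0$, with first non-zero entry $b_i$. By subtracting multiples of column $i$ of $X+vb$ from the later columns, we may remove $v$ from every column but the $i$th. Averaging over $v$ now replaces the $i$th factor by a constant. So $\EE_v\,u_{k,X+vb}\in\cP_{j-1}$, and $\EE_v\,\phi(X+vb)=0$. Only $b=0$ contributes, and it has probability $q^{-j}$.

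Part (iv) follows from $\phi(gX)=\langle f(g\,\cdot),u_{k,X}\rangle$.
\end{proof}

\subsection{Eigenvalues and Multiplicities} \label{sec: evs}

\begin{proposition} \label{prop: evs}
Every eigenvalue $\theta$ of $P$ on $W_j$ satisfies $|\theta|\le(e^{2/n}/q)^j$. On $W_1$ the only eigenvalue is $\beta$.
\end{proposition}

\begin{proof}
Assume $j\ge1$. Let $f\in W_j$ be an eigenfunction for $\theta$. By \eqref{eqn: Delta}, $\Delta f=\mu f$, where
\begin{equation} \label{eqn: mu}
\mu/[n]=\theta+q^{1-n}(1-\theta).
\end{equation}
Take $\phi$ from Lemma \ref{lem: transfer}, so that $\Delta\phi=\mu\phi$. On matrices $X$ of rank $j$, let $J_L(X)$ be the indicator that $L$ lies in the column space of $X$. We claim that for $L=\langle v\rangle$ and $b$ uniform,
\begin{equation} \label{eqn: key}
\EE_b\,\phi(X+vb)=\left(1-q^{-1}J_L(X)\right)\Pi_L\phi(X).
\end{equation}

To see this, let $g=I+va$ be uniform in $U_L$, so that $gX=X+v(aX)$. If $v$ is not in the column space, then $aX$ is a uniform row and \eqref{eqn: key} follows. If $v=Xc$, then $aX$ is uniform among the rows which annihilate $c$. Let $c_i$ be the last non-zero entry of $c$, and let $t\in\FF_q$ be uniform and independent of $g$. Then $b=aX+te_i^\top$ is a uniform row, and since $gv=v$,
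\[
X+vb=gX\,(I+tce_i^\top).
\]
The last factor is upper triangular, and it is singular for exactly one value of $t$. For that value $\phi(X+vb)=0$, by (ii). For the others $\phi(X+vb)=\phi(gX)$, by (i). This proves \eqref{eqn: key}.

Sum \eqref{eqn: key} over $v\ne0$. By (iii), the left side gives $(q^{n-j}-1)\phi(X)$. Each line is counted $q-1$ times, so
\[
\sum_LJ_L\Pi_L\phi=q\,(\mu-[n-j])\,\phi .
\]
Multiplication by $J_L$ is an orthogonal projection. It commutes with $\Pi_L$, because $U_L$ fixes $L$. So, as quadratic forms, $0\le J_L\Pi_L\le\Pi_L$ and $J_L\Pi_L\le J_L$. Since $\sum_L\Pi_L\phi=\mu\phi$ and $\sum_LJ_L=[j]$, pairing with $\phi$ gives
\begin{equation} \label{eqn: sandwich}
0\ \le\ q\,(\mu-[n-j])\ \le\ \min\{\mu,[j]\}.
\end{equation}

If $j\ge n/2$, use the first term of the minimum to get $\mu\le2[n-j]$. If $j\le n/2$, use the second, together with $[j]/[n-j]\le j/(n-j)\le2j/n$. In both cases $\mu\le(1+2j/n)[n-j]$. As $\theta\le1$, \eqref{eqn: mu} gives
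\[
\theta\le\mu/[n]\le e^{2j/n}q^{-j}.
\]
In the other direction, \eqref{eqn: sandwich} gives $\mu\ge1$, which by \eqref{eqn: mu} says $\theta\ge-1/(q^n-1)\ge-q^{-j}$.

When $j=1$ we have $J_L\Pi_L=J_L$, since $U_L$ fixes $L$ pointwise. Then $\mu=[n-1]+1/q=[n]/q$, and \eqref{eqn: mu} gives $\theta=\beta$.
\end{proof}

\begin{proposition} \label{prop: dims}
For every $j$,
\[
\dim W_j\le\frac{(n[n])^j}{j!},\qquad\dim W_j^\cB\le\frac{n^{2j}}{j!}.
\]
\end{proposition}

\begin{proof}
By the proof of Lemma \ref{lem: transfer}, $W_j$ is spanned by the projections of the $u_{k,X}$ with $X$ of rank $j$, and such a monomial depends only on $k$ and the partial flag $\langle x_1\rangle\subset\dots\subset\langle x_1,\dots,x_j\rangle$. Averaging over $\cB$ gives a spanning set for $W_j^\cB$, with one element for each $k$ and each $\cB$-orbit of partial flags.

Let all products run over $0\le i<j$. There are $\binom{n+j-2}{j}\le\frac1{j!}\prod(n+i)$ choices of $k$, and $\prod[n-i]$ partial flags. By the Bruhat decomposition every orbit contains a coordinate partial flag, so there are at most $\prod(n-i)$ orbits. Now use $(n+i)(n-i)\le n^2$ and $[n-i]\le\frac{n-i}{n}[n]$.
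\end{proof}

\section{Mixing Time Analysis} \label{sec: mixing}

Section \ref{sec: weights} reduces Theorem \ref{thm: main} to the weight which a starting state puts on each level. Sections \ref{sec: identity}--\ref{sec: typical} treat the three starts, and Section \ref{sec: compare} recovers the form given in \cite{DRS}.

\subsection{Level Weights} \label{sec: weights}

For $x\in S_n$, let $h_x=\one_{\{x\}}/\pi_q(x)\in L^2(\pi_q)$, so that $\langle h_x,f\rangle=f(x)$ for $\cB$-invariant $f$. Let $w_j(x)$ be the squared norm of the projection of $h_x$ on $W_j$. This projection is $\cB$-invariant, so
\begin{equation} \label{eqn: weights}
w_j(x)=\sum_ff(x)^2,\qquad\text{summed over an orthonormal basis of }W_j^\cB.
\end{equation}
Reversibility gives $\chi_x^2(\ell)=\|P^\ell h_x-1\|^2$. By Proposition \ref{prop: evs} and $\|P\|\le1$,
\begin{equation} \label{eqn: master}
w_1(x)\,\beta^{2\ell}\ \le\ \chi_x^2(\ell)\ \le\ \sum_{j\ge1}w_j(x)\,z^j.
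\end{equation}

The next lemma is used only for the lower bounds. The \emph{height} of a line $L$ in a flag $F$ is $\tau_F(L)=\min\{r:L\subset F_r\}$. There are $q^{r-1}$ lines of height $r$. Classifying lines by their heights in two flags gives a contingency table, and its chi-square statistic bounds $w_1$.

\begin{lemma} \label{lem: levelOne}
Let $N_{rs}$ be the number of lines of height $r$ in $E$ and height $s$ in $xE$. Then
\[
\dim W_1^\cB\ge(n-1)^2,\qquad w_1(x)\ge q[n-1]\Big(\sum_{r,s}\frac{N_{rs}^2}{q^{r-1}q^{s-1}}-1\Big).
\]
\end{lemma}

\begin{proof}
Let $\nu(r)=q^{r-1}/[n]$ for $1\le r\le n$. This is the law of $\tau_F(L)$ when either $L$ or $F$ is uniform. For a mean zero function $\alpha$ on lines and a mean zero $\eta\in L^2(\nu)$, set
\[
f_{\alpha,\eta}(F)=\sqrt{[n]-1}\ \EE_L\big[\alpha(L)\,\eta(\tau_F(L))\big].
\]
This function lies in $\cP_1$ and has mean zero, so it lies in $W_1$.

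Consider the matrix $\EE_F[\eta(\tau_F(L))\,\eta'(\tau_F(L'))]$, indexed by lines $L,L'$. Its diagonal entries are $\langle\eta,\eta'\rangle$ and its rows sum to zero. Its other entries are all equal, because $G$ is transitive on ordered pairs of distinct lines, so they equal $-\langle\eta,\eta'\rangle/([n]-1)$. As in Hoeffding's variance formula \cite{hoeffding}, it follows that
\[
\langle f_{\alpha,\eta},f_{\alpha',\eta'}\rangle=\langle\alpha,\alpha'\rangle\langle\eta,\eta'\rangle.
\]
Let $1,\eta_1,\dots,\eta_{n-1}$ be an orthonormal basis of $L^2(\nu)$. Taking $\alpha=\eta_i\circ\tau_E$ and $\eta=\eta_{i'}$ gives $(n-1)^2$ orthonormal functions in $W_1^\cB$. By \eqref{eqn: weights},
\[
w_1(x)\ge([n]-1)\sum_{i,i'=1}^{n-1}\Big(\sum_{r,s}\frac{N_{rs}}{[n]}\,\eta_i(r)\eta_{i'}(s)\Big)^2 .
\]
Here $[n]-1=q[n-1]$. The probability $N_{rs}/[n]$ has both marginals equal to $\nu$, and Parseval's identity for its density in $L^2(\nu\times\nu)$ gives the stated expression.
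\end{proof}

\subsection{Starting from $\id$} \label{sec: identity}

\begin{proof}[Proof of Theorem \ref{thm: main}(b)]
The $\cB$-orbit of $E$ is a single flag, so $\langle h_{\id},f\rangle=f(E)$ for every $f\in L^2(\cF)$. Thus $w_j(\id)=\sum_ff(E)^2$, summed over an orthonormal basis of all of $W_j$. Since $G$ preserves $W_j$ and is transitive on flags, this sum is unchanged if $E$ is replaced by any other flag. Averaging over flags gives $w_j(\id)=\dim W_j$. The upper bound follows from \eqref{eqn: master} and Proposition \ref{prop: dims}.

The table of Lemma \ref{lem: levelOne} is diagonal, with $N_{rr}=q^{r-1}$. So $w_1(\id)\ge(n-1)q[n-1]$, and \eqref{eqn: master} gives the lower bound.
\end{proof}

\subsection{Starting from $\omega_0$} \label{sec: reversal}

Here the weights are bounded all at once, by running the additive walk for $m$ steps.

\begin{proposition} \label{prop: reversal}
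For every integer $m\ge0$,
\[
\sum_{j\ge0}w_j(\omega_0)\,q^{-jm}\le\Big(1+\frac{q^{-m}}{q-1}\Big)^n.
\]
\end{proposition}

\begin{proof}
Let $A\Phi(M)=\EE\,\Phi(M+va)$ be the operator of the additive walk on $n\times n$ matrices. For fixed $v$, averaging over the row $a$ is an orthogonal projection, so $A$ is positive semi-definite. In $m$ steps the walk adds $Z=YY'$, where $Y$ and $Y'$ are independent uniform matrices of sizes $n\times m$ and $m\times n$. The law of $Z$ is invariant under multiplication by $G$ on either side. Define
\[
Rf(F)=\sum_{g\in G}\PP(I+Z=g)\,f(gF).
\]
The coefficients are invariant under conjugation. They are also invariant under inversion, as $g^{-1}-I=-g^{-1}(g-I)$. So $R$ is self-adjoint, and it preserves $L^2(\pi_q)$ and every $W_j$. Let $\gamma=\prod_{i=1}^n(1-q^{-i})$.

\textbf{Step 1: every eigenvalue $r$ of $R$ on $W_j$ is at least $\gamma q^{-jm}$.}
Apply Lemma \ref{lem: transfer} to an eigenfunction. Let $\Phi(M)$ be the value of $\phi$ at the first $j$ columns of $M$, and let $\Psi=\one_G\Phi$. By (iii), $A\Phi=q^{-j}\Phi$. By (iv), for $g\in G$,
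\[
A^m\Psi(g)=\EE\,\Psi((I+Z)g)=r\Psi(g).
\]
Discarding the part of $\Psi$ orthogonal to $\Phi$, we get
\[
r\|\Psi\|^2=\langle\Psi,A^m\Psi\rangle\ge q^{-jm}\frac{\langle\Psi,\Phi\rangle^2}{\|\Phi\|^2}=q^{-jm}\frac{\|\Psi\|^4}{\|\Phi\|^2}.
\]
By (ii), $\|\Psi\|^2/\|\Phi\|^2$ is the chance that $n-j$ uniform columns complete $j$ independent ones to a basis. This is $\prod_{i=1}^{n-j}(1-q^{-i})\ge\gamma$, which proves Step 1.

With $h=h_{\omega_0}$, it follows that
\begin{equation} \label{eqn: compare}
\gamma\sum_{j\ge0}w_j(\omega_0)q^{-jm}\le\langle h,Rh\rangle=Rh(\omega_0)=\frac{\PP\big((I+Z)\omega_0\in\cB\omega_0\cB\big)}{\pi_q(\omega_0)}.
\end{equation}

\textbf{Step 2: the probability in \eqref{eqn: compare} is $(1-q^{-1}+q^{-m-1})^n$.}
Since $\omega_0Z\omega_0$ has the same law as $Z$, this is the chance that all leading principal minors of $I+Z$ are non-zero. Let $y_i$ be the rows of $Y$ and $y_i'$ the columns of $Y'$. By Sylvester's identity $\det(I+ST)=\det(I+TS)$, the $k$th minor is the determinant of the $m\times m$ matrix
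\[
M_k=I+y_1'y_1+\dots+y_k'y_k .
\]
Condition on the first $k-1$ pairs, and suppose $M_{k-1}$ is invertible. By the same identity, $M_k$ is singular exactly when $y_kM_{k-1}^{-1}y_k'=-1$. This is impossible if $y_k=0$, and has chance $1/q$ otherwise. So each of the $n$ stages succeeds with chance $1-(1-q^{-m})/q$, which proves Step 2.

Finally, $\gamma\,\pi_q(\omega_0)=\prod_{i=1}^n(1-q^{-i})q^{i-1}/[i]=(1-q^{-1})^n$. Substitute this and Step 2 in \eqref{eqn: compare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}(c)]
Choose $m\ge0$ with $q^{-m-1}<z\le q^{-m}$, so that $q^{-m}/(q-1)\le2z$. Since $w_0(\omega_0)=1$, Proposition \ref{prop: reversal} and \eqref{eqn: master} give
\[
\chi^2_{\omega_0}(\ell)\le(1+2z)^n-1\le e^{2nz}-1.
\]

For the lower bound, consider a line whose first and last non-zero coordinates are in positions $i$ and $i+d$. Its height is $i+d$ in $E$ and $n+1-i$ in $\omega_0E$. There is one such line if $d=0$, and there are $(q-1)q^{d-1}$ if $d\ge1$. Hence
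\[
\sum_{r,s}\frac{N_{rs}^2}{q^{r-1}q^{s-1}}=q^{-n}\Big(nq+(q-1)^2\sum_{d=1}^{n-1}(n-d)q^{d-1}\Big)=1+(n-1)q^{-n},
\]
because the second term in parentheses equals $q^n-1-n(q-1)$. Lemma \ref{lem: levelOne} gives $w_1(\omega_0)\ge(n-1)q^{1-n}[n-1]$, and \eqref{eqn: master} finishes the proof.
\end{proof}

\subsection{Starting from a Typical Site} \label{sec: typical}

\begin{proof}[Proof of Theorem \ref{thm: main}(a)]
By \eqref{eqn: weights}, $\sum_x\pi_q(x)w_j(x)=\dim W_j^\cB$. Average \eqref{eqn: master} over $x$, and apply Proposition \ref{prop: dims} on the right and Lemma \ref{lem: levelOne} on the left.
\end{proof}

\subsection{Comparison with the Original Statement} \label{sec: compare}

Assume $\log q>6/n$ and $\ell\ge1$, as in \cite[Section 4]{DRS}. We go through the assertions of \cite[Theorem 1.4]{DRS}.

\paragraph{Upper bounds}
Since $\delta>\log q-6/n$, Corollary \ref{cor: times} applies at all the times allowed in parts (a) and (c) of that theorem. It also applies in part (b), once the $\log n$ of \cite[Theorem 4.4]{DRS} is restored. In (a) and (b), our bound $e^{e^{-2c}}-1$ is no larger than the first term of theirs. In (c), for $c\ge1$,
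\[
e^{2e^{-2c}}-1\le4e^{-2c}\le-2\log(1-e^{-c}),
\]
so their bound $-2K\log(1-e^{-c})+Ke^{-nc}$ holds with $K=1$.

The logarithmic term in (b) cannot be dropped. Fix $q$ and $c$, and let $\ell$ be the least integer with $\ell\ge(\frac n2\log q+c)/(\log q-6/n)$. Then $\ell=n/2+O(1)$. Since $q\beta=1-1/[n-1]$, Theorem \ref{thm: main}(b) gives
\[
\chi^2_{\id}(\ell)\ge(n-1)\,q^{n-1-2\ell}\Big(1-\frac1{[n-1]}\Big)^{2\ell}\longrightarrow\infty\qquad(n\to\infty).
\]

\paragraph{Lower bounds}
The three lower bounds of \cite{DRS} are $q^{-4\ell}$ times
\[
(n-1)^2,\qquad(n-1)(q^{n-1}-1),\qquad(n-1)(q^{n-1}-1)q^{2-n}.
\]
For $n\ge3$ we have $q^2\beta\ge q^2/(q+1)\ge1$, and the first two follow from ours. The third follows whenever $(q^2\beta)^{2\ell}\ge q(q-1)$. This holds for $n\ge4$, since then $(q\beta)^2\ge1-2/[3]\ge1-1/q$. It holds for $n=3$ and $\ell\ge2$, since then $q\ge8$ and $q^2\beta\ge q-1$.

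In the remaining cases the printed bounds are false. For $n=2$ the only non-constant level is $W_1$ and $\beta=0$, so all three distances vanish. For $n=3$, the last row of the transition matrix in \cite[Section 3.2]{DRS} gives $\chi^2_{\omega_0}(1)=2/(q^2(q+1))$. This equals our lower bound, and it is less than the printed $2(q^2-1)/q^5$.

\section{A Hecke Algebra Computation} \label{sec: hecke}

The formula below is the starting point of the proof in \cite{DRS}, where it also leads to a description of the chain by Metropolis moves. Although we did not need it, it too has a short proof. We keep the case division and the counting of \cite[Section 5]{DRS}, and replace the row reduction by one conjugation.

In the group algebra of $G$, let $T_\omega=|\cB|^{-1}\sum_{g\in\cB\omega\cB}g$, and let $D$ be the sum of all transvections.

\begin{theorem}[{\cite[Theorem 1.5]{DRS}}]
With $(i\,j)$ denoting a transposition,
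\[
D\,T_{\id}=\big((n-1)q^{n-1}-[n-1]\big)T_{\id}+(q-1)\sum_{i<j}q^{n-1-(j-i)}\,T_{(i\,j)}.
\]
\end{theorem}

\begin{proof}
Since $D$ is central, $DT_{\id}=T_{\id}DT_{\id}$. Also $T_{\id}\,g\,T_{\id}=q^{-\inv(\omega)}T_\omega$ for $g\in\cB\omega\cB$. So it suffices to count the transvections $I+va$ in each cell. Scale $v$ so that its last non-zero entry is $v_j=1$, and let $a_i$ be the first non-zero entry of $a$. Then $i\ne j$, because $av=0$.

If $i>j$, the transvection lies in $\cB$. The number of these is
\[
\sum_{j<n}q^{j-1}(q^{n-j}-1)=(n-1)q^{n-1}-[n-1].
\]

If $i<j$, let $C\in\cB$ have $i$th column $e_i/a_i$, $j$th column $v$, and $k$th column $e_k-(a_k/a_i)e_i$ for all other $k$. Then $aC=e_i^\top$, so $C^{-1}(I+va)C=I+e_je_i^\top$. This lies in $\cB(i\,j)\cB$, by the identity
\[
\begin{pmatrix}1&0\\1&1\end{pmatrix}=\begin{pmatrix}1&1\\0&1\end{pmatrix}\begin{pmatrix}0&1\\1&0\end{pmatrix}\begin{pmatrix}1&1\\0&-1\end{pmatrix}
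\]
in coordinates $i,j$. There are $q^{j-1}$ choices of $v$, and then $(q-1)q^{n-i-1}$ choices of $a$, since $av=0$ determines $a_j$. Dividing by $q^{\inv((i\,j))}=q^{2(j-i)-1}$ gives the coefficient.
\end{proof}

\end{document}
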